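\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{{\mathrm{cl}}\,}

\begin{document}

\title[THE DUAL ORLICZ-BRUNN-MINKOWSKI INEQUALITY]{A SHORT PROOF OF THE DUAL ORLICZ-BRUNN-MINKOWSKI INEQUALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A30, 52A40; secondary: 52A39}
\keywords{star set, star body, radial Orlicz addition, dual Brunn-Minkowski inequality, dual Minkowski inequality, nearest point, extreme point}

\begin{abstract}
The dual Orlicz-Brunn-Minkowski inequality of Gardner, Hug, Weil, and Ye is proved in full generality by projecting the vector of volume ratios onto a convex set. The proof needs neither Jensen's inequality, nor subgradients, nor any approximation of the star sets, and all cases are handled at once. The equality condition, obtained by cutting the sphere in two, holds for arbitrary star sets. The same argument yields the dual Orlicz-Minkowski inequality.
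\end{abstract}

\maketitle

\section{Introduction}

Lutwak's dual Brunn-Minkowski theory \cite{L1} studies how the volume of star sets behaves when their radial functions are combined; see \cite[Chapter~9]{Sch} for an account. Its Orlicz extension is due to Gardner, Hug, Weil, and Ye \cite{GHWY}, whose paper incorporates \cite{Ye}. Special cases were found independently by Zhu, Zhou, and Xu \cite{ZZX}. The central result is the dual Orlicz-Brunn-Minkowski inequality \cite[Theorem~4.1]{GHWY}, which for two summands and increasing $\varphi$ reads as follows. (The notation is explained in Section~\ref{prelim}.)

{\em Let $\varphi\in\Phi_2$ and let $Q$ be the radial Orlicz sum of star sets $K$ and $L$ in $\R^n$, not both of volume zero. Then
$$
\varphi_0\left(\frac{V_n(K)}{V_n(Q)},\frac{V_n(L)}{V_n(Q)}\right)\ge 1
$$
when $\varphi_0(x_1,x_2)=\varphi(x_1^{1/n},x_2^{1/n})$ is concave, and the opposite inequality holds when $\varphi_0$ is convex. Under strict concavity or convexity, the only star bodies with positive radial functions giving equality are dilatates.}

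In \cite{GHWY}, Jensen's inequality in several variables is applied to $\varphi_0$ on the open orthant, and star sets whose radial functions may vanish are then reached by approximation. Hou and Ye \cite{HY} take the same two steps in their extension to measures, and the proofs for star bodies in \cite{Ye} and \cite[Section~7]{GHWXY} also rest on Jensen's inequality.

Our starting point is that the function $\varphi_0$ need not be integrated at all. The inequality says that the vector $a$ of volume ratios lies in the convex set $C=\{\varphi_0\ge 1\}$. If $p$ is the point nearest to $a$ in the closure of $C$, then the polar coordinate formula for volume gives $|a-p|^2\le 0$ in one line. This computation is unaffected by zeros of the radial functions and by the boundary behavior of $\varphi_0$, so there is nothing to approximate.

The proof is given in Section~\ref{BM}. It extends the equality condition to all star sets, and it leads to a necessary and sufficient condition on $\varphi$ for the inequality to hold; see Corollary~\ref{exact}. In Section~\ref{Mink}, another choice of $C$ gives the second principal inequality of \cite{GHWY}, the dual Orlicz-Minkowski inequality.

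The devices used are classical, and only their application here is offered as new. Nearest points are the usual first step toward the support and separation theorems \cite[Sections~1.2 and~1.3]{Sch}. It is well known that averages remain in a convex set and can be extreme points only in the trivial way; see Pfanzagl \cite{Pf}, who deduces Jensen's inequality from these facts. Splitting an average in two is the standard proof of Bauer's characterization of extreme points \cite[Proposition~1.4]{Ph}. None of these results is assumed below. The Appendix compares the proof with the earlier ones.

\section{Definitions and preliminaries}\label{prelim}

Our notation is that of \cite{GHWY}. The origin, unit ball, and unit sphere in $\R^n$ are $o$, $B^n$, and $S^{n-1}$. We write $V_n$ for volume and $\cl C$ for the closure of $C$. Both $du$ and ``almost everywhere'' refer to spherical Lebesgue measure. A point of a convex set is {\em extreme} if it is not of the form $ty+(1-t)z$ with $0<t<1$ and distinct $y,z$ in the set. Throughout, $m,n\ge 2$.

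A {\em star set} is a set $K=\{ru: u\in S^{n-1},\ 0\le r\le\rho_K(u)\}$, where the {\em radial function} $\rho_K:S^{n-1}\to[0,\infty)$ is bounded and Borel measurable. Its volume is
\begin{equation}\label{polar}
V_n(K)=\frac1n\int_{S^{n-1}}\rho_K(u)^n\,du.
\end{equation}
The class of star sets is $\cS^n$. Those with positive radial functions form $\cS^n_+$, and those with positive continuous radial functions form $\cS^n_{c+}$.

The class $\Phi_m$ consists of the continuous functions $\varphi$ on $D=[0,\infty)^m$ that increase strictly in each variable and satisfy $\varphi(o)=0$ and $\varphi(tx)\to\infty$ as $t\to\infty$, for $x\ne o$. The class $\Psi_m$ consists of the continuous functions $\varphi$ on $D=(0,\infty)^m$ that decrease strictly in each variable and satisfy $\varphi(tx)\to\infty$ as $t\to0$ and $\varphi(tx)\to0$ as $t\to\infty$. In both cases, $D$ will denote the domain of $\varphi$, and
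$$\varphi_0(x)=\varphi(x_1^{1/n},\dots,x_m^{1/n}),\qquad x\in D.$$

Suppose that $\varphi\in\Phi_m$ and $K_1,\dots,K_m\in\cS^n$, or that $\varphi\in\Psi_m$ and $K_1,\dots,K_m\in\cS^n_+$. The {\em radial Orlicz sum} $Q=\widetilde{+}_\varphi(K_1,\dots,K_m)$ is defined by setting $\rho_Q(u)=0$ if every $\rho_{K_j}(u)$ is zero, and otherwise letting $\rho_Q(u)$ be the unique positive solution of
\begin{equation}\label{sum}
\varphi\left(\frac{\rho_{K_1}(u)}{\rho_Q(u)},\dots,\frac{\rho_{K_m}(u)}{\rho_Q(u)}\right)=1.
\end{equation}
This is a star set. Indeed, $\rho_Q\le\max_j\rho_{K_j}/\tau$, where $\varphi(\tau,\dots,\tau)=1$, and for $t>0$, the set $\{\rho_Q\le t\}$ is the Borel set where $\varphi(\rho_{K_1}/t,\dots,\rho_{K_m}/t)\le1$ (or $\ge1$, if $\varphi\in\Psi_m$).

We call such $K_1,\dots,K_m$ {\em admissible} if at least one of them has positive volume, as is automatic when $\varphi\in\Psi_m$. Then $V_n(Q)>0$, because $\rho_Q$ is positive wherever some $\rho_{K_j}$ is.

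\section{The dual Orlicz-Brunn-Minkowski inequality}\label{BM}

The following theorem contains all of \cite[Theorem~4.1]{GHWY}, where equality is discussed only for $\cS^n_{c+}$.

\begin{thm}\label{main}
Let $\varphi\in\Phi_m\cup\Psi_m$, let $K_1,\dots,K_m$ be admissible, and let $Q=\widetilde{+}_\varphi(K_1,\dots,K_m)$. Then
\begin{equation}\label{obm}
\varphi\left(\left(\frac{V_n(K_1)}{V_n(Q)}\right)^{1/n},\dots,\left(\frac{V_n(K_m)}{V_n(Q)}\right)^{1/n}\right)\ge1
\end{equation}
when $\varphi_0$ is concave, and the opposite inequality holds when $\varphi_0$ is convex.

Suppose that the concavity or convexity is strict. Then equality holds if and only if there are $L\in\cS^n$ and $c_j\ge0$ such that $\rho_{K_j}=c_j\rho_L$ almost everywhere, $j=1,\dots,m$. For $K_1,\dots,K_m\in\cS^n_{c+}$, this means that they are dilatates.
\end{thm}

\begin{proof}
Let $C=\{x\in D:\varphi_0(x)\ge1\}$ in the concave case and $C=\{x\in D:\varphi_0(x)\le1\}$ in the convex case. Then $C$ is nonempty, convex, and relatively closed in $D$. Put $f=(\rho_{K_1}^n,\dots,\rho_{K_m}^n)$ and $s=\rho_Q^n$. By the definition of $Q$,
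\begin{equation}\label{in}
f(u)\in s(u)\,C,\qquad u\in S^{n-1},
\end{equation}
also where $s(u)=0$. For a Borel set $E\subset S^{n-1}$ with $\sigma(E):=\int_Es\,du>0$, let
$$a_E=\frac{1}{\sigma(E)}\int_Ef\,du,$$
and write $a=a_{S^{n-1}}$. By \eqref{polar}, the left-hand side of \eqref{obm} is $\varphi_0(a)$, so the inequality to be proved is $a\in C$. We show that every $a_E$ belongs to $C$.

Let $p$ be the point of $\cl C$ nearest to $a_E$. For $z\in C$, the function $t\mapsto|a_E-p-t(z-p)|^2$ on $[0,1]$ is smallest at $t=0$, and hence $(a_E-p)\cdot(z-p)\le0$. Therefore \eqref{in} gives
\begin{equation}\label{key}
\sigma(E)\,|a_E-p|^2=\int_E(a_E-p)\cdot\bigl(f(u)-s(u)p\bigr)\,du\le0.
\end{equation}
Thus $a_E=p\in\cl C$. The coordinates of $f$, and so those of $a_E$, are nonnegative, and they are positive if $D=(0,\infty)^m$. Hence $a_E\in D\cap\cl C=C$, and the inequality is proved.

Now let the concavity or convexity be strict and suppose that $\varphi_0(a)=1$. Then $a$ is an extreme point of $C$. Fix $j$. The function $h=f_j-a_js$ has integral zero and vanishes wherever $s$ does. If it is not zero almost everywhere, then $E=\{h>0\}$ and $F=\{h\le0\}$ satisfy $\int_Eh\,du>0>\int_Fh\,du$. It follows that $\sigma(E),\sigma(F)>0$ and $(a_E)_j>a_j>(a_F)_j$. This is impossible, since $a$ is extreme and
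$$a=\frac{\sigma(E)\,a_E+\sigma(F)\,a_F}{\sigma(E)+\sigma(F)},\qquad a_E,a_F\in C.$$
So $f=sa$, that is, $\rho_{K_j}=a_j^{1/n}\rho_Q$ for each $j$, almost everywhere.

Conversely, if $\rho_{K_j}=c_j\rho_L$ almost everywhere, then $\rho_Q=\lambda\rho_L$ almost everywhere, where $\varphi(c_1/\lambda,\dots,c_m/\lambda)=1$. By \eqref{polar}, this is equality in \eqref{obm}. Finally, for sets in $\cS^n_{c+}$ the ratios $\rho_{K_j}/\rho_{K_1}$ are continuous, so they are constant if they are constant almost everywhere.
\end{proof}

\begin{rem}\label{used}
{\em The second and third paragraphs of the proof establish the following, with no reference to $\varphi$. Let $D$ be $[0,\infty)^m$ or $(0,\infty)^m$ and let $C$ be a convex, relatively closed subset of $D$. Let $f$ and $s\ge0$ be bounded Borel functions satisfying \eqref{in}, with $\sigma(S^{n-1})>0$. Then $a\in C$, and if $a$ is an extreme point of $C$, then $f=sa$ almost everywhere.}
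\end{rem}

For example, let $K,L\in\cS^n_+$ and $0<t<1$, and define $Q$ by $\rho_Q=\rho_K^{1-t}\rho_L^t$. The choice $C=\{x\in(0,\infty)^2:x_1^{1-t}x_2^t\ge1\}$, $f=(\rho_K^n,\rho_L^n)$, $s=\rho_Q^n$ gives $V_n(Q)\le V_n(K)^{1-t}V_n(L)^t$, the dual log-Brunn-Minkowski inequality of \cite[Section~4]{GHWY}.

The convexity of $C$ is also necessary.

\begin{cor}\label{exact}
Let $\varphi\in\Phi_m\cup\Psi_m$. Then \eqref{obm} holds for all admissible $K_1,\dots,K_m$ if and only if $\{x\in D:\varphi_0(x)\ge1\}$ is convex. The same is true for the opposite inequality and the set $\{x\in D:\varphi_0(x)\le1\}$.
\end{cor}

\begin{proof}
Let $C$ be the set in question. Sufficiency follows from Remark~\ref{used}. For necessity, let $\varphi_0(y)=\varphi_0(z)=1$ and $0<t<1$. Choose a cap $E$ whose measure is $t$ times that of $S^{n-1}$, and let $\rho_{K_j}^n$ equal $y_j$ on $E$ and $z_j$ elsewhere. Then $Q=B^n$, and the assumed inequality says that $ty+(1-t)z\in C$. Thus $C$ contains the segment $[y,z]$.

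Since $\varphi_0$ is monotone on rays, $C=\{\alpha y:\alpha\in I,\ \varphi_0(y)=1\}$, where $I$ is one of $[1,\infty)$, $[0,1]$, and $(0,1]$. A convex combination of two such points $\alpha y$ and $\beta z$ has the form $\gamma w$ with $\gamma\in I$ and $w\in[y,z]\subset C$. It lies in $C$ because $I$ is closed under multiplication.
\end{proof}

\section{The dual Orlicz-Minkowski inequality}\label{Mink}

For continuous $\varphi:(0,\infty)\to\R$ and $K,L\in\cS^n_{c+}$, the {\em dual Orlicz mixed volume} is
$$\widetilde V_\varphi(K,L)=\frac1n\int_{S^{n-1}}\varphi\left(\frac{\rho_L(u)}{\rho_K(u)}\right)\rho_K(u)^n\,du.$$
The next result is \cite[Theorem~6.1]{GHWY}.

\begin{thm}\label{mink}
Let $K,L\in\cS^n_{c+}$, let $\varphi:(0,\infty)\to\R$, and put $\varphi_0(t)=\varphi(t^{1/n})$. Then
$$\widetilde V_\varphi(K,L)\le V_n(K)\,\varphi_0\left(\frac{V_n(L)}{V_n(K)}\right)$$
when $\varphi_0$ is concave, and the opposite inequality holds when $\varphi_0$ is convex. If the concavity or convexity is strict, equality holds precisely when $K$ and $L$ are dilatates.
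\end{thm}

\begin{proof}
Changing the sign of $\varphi$ if necessary, we assume that $\varphi_0$ is concave. It is then continuous, so $\varphi(\rho_L/\rho_K)$ is bounded. Adding a constant to $\varphi$ changes both sides by the same amount, so we may also assume that $\varphi(\rho_L/\rho_K)>0$. Apply Remark~\ref{used} with
$$C=\{x\in(0,\infty)^2:x_2\le\varphi_0(x_1)\},\qquad f=\bigl(\rho_L^n,\ \varphi(\rho_L/\rho_K)\rho_K^n\bigr),\qquad s=\rho_K^n.$$
We find that $a=\bigl(V_n(L),\widetilde V_\varphi(K,L)\bigr)/V_n(K)$ lies in $C$, which is the inequality.

If equality holds, then $a$ is on the graph of $\varphi_0$, and so is an extreme point of $C$ when $\varphi_0$ is strictly concave. Then $\rho_L^n=a_1\rho_K^n$ almost everywhere, and by continuity everywhere. That dilatates give equality is clear from \eqref{polar}.
\end{proof}

\section*{Appendix}

The proof of \cite[Theorem~4.1]{GHWY} has three stages. First, Jensen's inequality on an open convex set is established in \cite[Proposition~2.2]{GHWY}, by a separation argument and the existence of subgradients. Second, it is applied to the ratios $\rho_{K_j}^n/\rho_Q^n$ and the dual cone measure of $Q$, for sets in $\cS^n_+$. Third, general radial functions are replaced by $\rho_{K_j}+\varepsilon$, and the limit is taken using the monotonicity and continuity of radial Orlicz addition and two applications of dominated convergence. Here these stages are replaced by \eqref{key} and the sentence preceding it. The equality case of Jensen's inequality is replaced by strict concavity or convexity along the single segment $[a_E,a_F]$.

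The third stage could also be avoided by quoting a version of Jensen's inequality for convex sets that are not open. This moves the boundary problem into the proof of that version, since even for ordinary radial addition, $\varphi_0(x)=x_1^{1/n}+x_2^{1/n}$ has no supporting affine function at any boundary point of $D$. A nearest point in $\cl C$ always exists. Some averaging argument must remain in any proof, as Hou and Ye \cite{HY} show that the functional form of the inequality implies a form of Jensen's inequality.

Two further precedents should be mentioned. Roselli and Willem \cite{RW} dispense with probability measures in Jensen's inequality by working with homogeneous functions, much as \eqref{in} avoids division by $s$. The set $\{\varphi\le1\}$ occurs in \cite[Section~7]{GHWY}, where it serves to compare radial Orlicz addition with radial $M$-addition but is not applied to volume.

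\end{document}
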